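\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\GUE{{\sf GUE}}
\newcommand\Cov{{\sf Cov}}
\newcommand\tr{{\rm tr}}
\newcommand\Tr{{\rm Tr}}
\newcommand\sgn{{\rm sgn}}
\newcommand\ri{{\rm i}}
\newcommand\e{{\rm e}}
\newcommand\rd{\,{\rm d}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A Short Proof of the Asymptotic Expansions\\
for the Gaussian Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be a $\GUE(n,\frac1n)$ random matrix, and let $f,g$ be smooth
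functions of at most polynomial growth. We give a short proof of the expansion
\[
\E\{\tr_n[g(X_n)]\}=\sum_{j=0}^{k-1}\frac{\alpha_j(g)}{n^{2j}}+O(n^{-2k}),
\qquad(k\in\N),
\]
of Ercolani--McLaughlin and Haagerup--Thorbj{\o}rnsen. The latter authors'
description of the distributions $\alpha_j$ by Chebyshev polynomials comes out
of the same calculation. For $g(x)=\e^{\ri\xi x}$ the left hand side is a
contour integral which is holomorphic in $n^{-2}$. Schwarz's lemma bounds the
remainder for small $\xi$, the triangle inequality does so for large $\xi$, and
Fourier inversion gives the general case. The same steps prove the expansion of
$\Cov\{\Tr_n[f(X_n)],\Tr_n[g(X_n)]\}$.
\end{abstract}

\section{Introduction}

Let $X_n$ be a $\GUE(n,\frac1n)$ random matrix, that is, a Hermitian
$n\times n$ matrix with density proportional to $\exp(-\frac n2\Tr_n[X^2])$,
and put $\tr_n=\frac1n\Tr_n$. For a polynomial $g$, the mean value of
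$\tr_n[g(X_n)]$ is a polynomial in $n^{-2}$, which was computed by Harer and
Zagier \cite{hz}. Ercolani and McLaughlin \cite{em} showed by Riemann--Hilbert
methods, for a class of ensembles containing the GUE, that for smooth $g$ there
is still an asymptotic expansion:
\begin{equation}\label{i1}
\E\{\tr_n[g(X_n)]\}=\sum_{j=0}^{k-1}\frac{\alpha_j(g)}{n^{2j}}+O(n^{-2k}),
\qquad(k\in\N).
\end{equation}
Haagerup and Thorbj{\o}rnsen \cite{ht} found an elementary proof for the GUE,
for $g$ in the space $C_b^\infty(\R)$ of smooth functions which are bounded
together with all their derivatives. They also determined the coefficients:
\begin{equation}\label{i2}
\alpha_0(g)=\frac1{2\pi}\int_{-2}^2g(x)\sqrt{4-x^2}\rd x,
\qquad
\alpha_j=\sum_{r=2j}^{3j-1}c_{j,r}E_r,\quad(j\in\N),
\end{equation}
where the $c_{j,r}$ are recursively defined constants and, with $T_r$ the
Chebyshev polynomial of the first kind,
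\begin{equation}\label{i3}
E_r(g)=\frac1\pi\int_{-2}^2g^{(r)}(x)\frac{T_r(x/2)}{\sqrt{4-x^2}}\rd x
=\frac1{2\pi}\int_{-\pi}^{\pi}g^{(r)}(2\cos\theta)\,\e^{-\ri r\theta}\rd\theta.
\end{equation}
In addition they proved for the (bilinear) covariance that
\begin{equation}\label{i4}
\Cov\{\Tr_n[f(X_n)],\Tr_n[g(X_n)]\}
=\sum_{j=0}^{k-1}\frac{\beta_j(f,g)}{n^{2j}}+O(n^{-2k}),\qquad(k\in\N).
\end{equation}

Each of these results has its own proof in \cite{ht}. For \eqref{i1} one starts
from the third order differential equation of G\"otze and Tikhomirov \cite{gt}
for the spectral density, and iterates an operator $T$ obtained by solving a
singular first order equation. For \eqref{i2} one shows that $T$ is continuous
on a Fr\'echet space, and then derives and solves a system of differential
equations for the Cauchy transforms of the $\alpha_j$. For \eqref{i4} one
expresses the covariance kernel through the density and develops \eqref{i1} in
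two variables.

In this paper all three are obtained from one argument, which involves no
differential equations. It applies to the space $C_p^\infty(\R)$ of all smooth
functions $\R\to\C$ of at most polynomial growth, with no condition on the
derivatives. The constants in \eqref{i2} appear as the Taylor coefficients of
\begin{equation}\label{Q}
Q(\eps,u):=\exp\Big(\sum_{m=1}^\infty\frac{\eps^mu^{2m+1}}{4^m(2m+1)}\Big)
=1+\sum_{j=1}^\infty\eps^j\sum_{r=2j}^{3j-1}c_{j,r}u^{r+1},
\qquad(|\eps u^2|<4),
\end{equation}
and we take this as their definition. (A product of $\ell$ terms of the
exponent which has degree $j$ in $\eps$ has degree $2j+\ell$ in $u$, and
$1\le\ell\le j$. This accounts for the range of $r$.) For example
$\alpha_1=\frac1{12}E_2$ and $\alpha_2=\frac1{80}E_4+\frac1{288}E_5$. The main
step is the estimate
\begin{equation}\label{i5}
\Big|\E\{\tr_n[\e^{sX_n}]\}-\sum_{j=0}^{k-1}\frac{\alpha_j(e_s)}{n^{2j}}\Big|
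\le2(k+1)\Big(\frac{(1+|s|)^3}{n^2}\Big)^k,
\qquad(s\in\ri\R,\ n,k\in\N),
\end{equation}
where $e_s(x)=\e^{sx}$. The only fact about random matrices that we assume is
the classical formula for the one- and two-point correlation functions.

After the preparations in Section~\ref{aux}, we prove \eqref{i1} and \eqref{i2}
in Section~\ref{mean}, and \eqref{i4} in Section~\ref{cov}.
Section~\ref{cauchy} is not used in these proofs. It recovers the other forms in
which \cite{ht} states the expansion of the mean, in terms of the Cauchy
transform and of $T$. The kernel identity of \cite{ht}, and the closed formulas
for the two-dimensional Cauchy transform deduced from it, are neither needed
nor reproved.

Several ingredients are taken from earlier work. The contour integrals in
Proposition~\ref{contour} are due to Br\'ezin and Hikami (see \cite{bh,ms}),
and the first of them is a form of the Harer--Zagier formula. We include a
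proof. For \emph{fixed} $s$, the expansion of $\E\{\tr_n[\e^{sX_n}]\}$ in Bessel
functions was found by Drukker and Gross \cite{dg}, and Okuyama \cite{ok}
derived it by expanding a contour integral, much as we do. Kopelevitch
\cite{ko} proved that this series converges, and obtained convergent expansions
for a class of entire test functions. What we add is the bound \eqref{i5} and
its analogue for covariances. They are polynomial in the frequency, and
therefore reach all smooth functions.

Proofs of \eqref{i1} are also known for polynomials in several GUE matrices.
Parraud \cite{pa}, who likewise passes through the Fourier transform of $g$,
interpolates between random matrices and free semicircular operators. The
polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{cgth,cgh},
extended to products of traces by Collins and Nagatsu \cite{cn}, combines the
genus expansion with polynomial interpolation, Bernstein's inequality and a
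priori tail bounds. These methods are far more general, but they are longer and
do not directly give \eqref{i2}. From the polynomial method we borrow the
observation that a trivial bound suffices once the frequency exceeds a power
of $n$.

\section{Auxiliary contour integrals}\label{aux}

This section contains two exact formulas and two elementary estimates. Let
$\gamma$ be the normal distribution $N(0,\frac1n)$, and define the Hermite
polynomials $p_k$ by
\begin{equation}\label{gen}
\sum_{k=0}^\infty p_k(x)\frac{v^k}{k!}=\exp\Big(vx-\frac{v^2}{2n}\Big),
\qquad(v\in\C).
\end{equation}
They form an orthogonal basis of $L^2(\gamma)$ with $\|p_k\|^2=k!\,n^{-k}$, so
the series converges in $L^2(\gamma)$. Put
$K(x,y)=\sum_{k=0}^{n-1}p_k(x)p_k(y)/\|p_k\|^2$. With respect to $\gamma$, the
eigenvalues of $X_n$ have one- and two-point correlation functions $K(x,x)$ and
$K(x,x)K(y,y)-K(x,y)^2$ (see \cite[Section~3.2]{agz}). For a bounded Borel
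function $g$, write $gp_k=\sum_lA_{lk}(g)p_l$. Then
\begin{equation}\label{A1}
\E\{\Tr_n[g(X_n)]\}=\int g(x)K(x,x)\rd\gamma(x)=\sum_{k=0}^{n-1}A_{kk}(g).
\end{equation}
Similarly, the covariance of two such traces is
\[
\int f(x)g(x)K(x,x)\rd\gamma(x)-\iint f(x)g(y)K(x,y)^2\rd\gamma(x)\rd\gamma(y).
\]
By Parseval's identity the first term is the sum of $A_{lk}(f)A_{kl}(g)$ over
$k<n$ and all $l$. The second is the same sum over $k,l<n$. Hence
\begin{equation}\label{A2}
\Cov\{\Tr_n[f(X_n)],\Tr_n[g(X_n)]\}=\sum_{0\le k<n\le l}A_{lk}(f)A_{kl}(g).
\end{equation}

\begin{proposition}[cf.\ \cite{bh,ms}]\label{contour}
Let $s,t\in\ri\R$, and put $a=\frac s{2n}$, $b=\frac t{2n}$.

{\rm(i)} If $s\ne0$ and $R>|a|$, then
\[
\E\{\tr_n[\e^{sX_n}]\}
=\frac1{2\pi\ri s}\oint_{|z|=R}\e^{sz}\Big(\frac{z+a}{z-a}\Big)^n\rd z.
\]

{\rm(ii)} If $|b|<1$ and $R>1+|a|+|b|$, then
$\Cov\{\Tr_n[\e^{sX_n}],\Tr_n[\e^{tX_n}]\}$ equals
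\[
\frac1{(2\pi\ri)^2}\oint_{|z|=R}\oint_{|w|=1}
\Big(\frac{z+a}{z-a}\Big)^n\Big(\frac{w+b}{w-b}\Big)^n
\frac{\e^{sz+tw}}{(z-w)^2-(a+b)^2}\rd w\rd z.
\]
\end{proposition}

\begin{proof}
Multiplying \eqref{gen} by $\e^{sx}$ replaces $v$ by $v+s$ and produces a
factor $\e^{a(2v+s)}$. Taking the coefficient of $p_l$ and using Cauchy's
formula, we get
\[
\sum_{k=0}^\infty A_{lk}(e_s)\frac{v^k}{k!}=\e^{a(2v+s)}\frac{(v+s)^l}{l!}
=\frac1{2\pi\ri}\oint_{|z|=R}\frac{\e^{sz+v(z+a)}}{(z-a)^{l+1}}\rd z,
\]
and therefore
\begin{equation}\label{A3}
A_{lk}(e_s)=\frac1{2\pi\ri}\oint_{|z|=R}\e^{sz}\frac{(z+a)^k}{(z-a)^{l+1}}\rd z.
\end{equation}
The sums in \eqref{A1} and \eqref{A2} are now geometric series.

(i) We have $\sum_{k=0}^{n-1}\frac{(z+a)^k}{(z-a)^{k+1}}
=\frac ns\big[\big(\frac{z+a}{z-a}\big)^n-1\big]$, and $\oint\e^{sz}\rd z=0$.

(ii) By \eqref{A3}, $A_{kl}(e_t)=\frac1{2\pi\ri}\oint_{|w|=1}
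\e^{tw}(w+b)^l(w-b)^{-k-1}\rd w$. For $k<0$ this integrand is entire, so we may
let $k$ run through all integers below $n$ in \eqref{A2}. Since
$|w\pm b|\le1+|b|<R-|a|\le|z\pm a|$, we have uniformly on the contours that
\[
\sum_{l\ge n}\frac{(w+b)^l}{(z-a)^{l+1}}
=\frac{\big(\frac{w+b}{z-a}\big)^n}{z-w-a-b},
\qquad
\sum_{k=-\infty}^{n-1}\frac{(z+a)^k}{(w-b)^{k+1}}
=\frac{\big(\frac{z+a}{w-b}\big)^n}{z-w+a+b}.
\]
Multiplying these gives (ii).
\end{proof}

The power series of $\log\frac{1+x}{1-x}$ shows that, with $Q$ as in \eqref{Q},
\begin{equation}\label{factor}
\Big(\frac{z+a}{z-a}\Big)^n=\e^{s/z}\,Q(n^{-2},s/z),\qquad(|z|>|a|).
\end{equation}

\begin{lemma}\label{Qbound}
If $\tau\ge1$, $|u|\le\tau$ and $|\eps|\le\tau^{-3}$, then
$|Q(\eps,u)-1|\le|u|/\tau$.
\end{lemma}

\begin{proof}
As $|\eps u^2|\le1/\tau\le1$, the exponent in \eqref{Q} has modulus at most
$|u|/(9\tau)$. Now use that $|\e^\zeta-1|\le2|\zeta|$ for $|\zeta|\le1$.
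\end{proof}

\begin{lemma}\label{schwarz}
Let $F(\eps)=\sum_{j\ge0}F_j\eps^j$ be holomorphic with $|F|\le M$ on the disc
$|\eps|<\delta$. Let $(V_n)$ be complex numbers such that $V_n=F(n^{-2})$ when
$n^{-2}<\delta$, and $|V_n|\le M$ otherwise. Then $|F_j|\le M\delta^{-j}$, and
\[
\Big|V_n-\sum_{j=0}^{k-1}\frac{F_j}{n^{2j}}\Big|\le\frac{(k+1)M}{(\delta n^2)^k},
\qquad(n,k\in\N).
\]
\end{lemma}

\begin{proof}
The bound on $F_j$ is Cauchy's estimate. It shows that
$F(\eps)-\sum_{j<k}F_j\eps^j$ is bounded by $(k+1)M$ on the disc. This function
vanishes to order $k$ at $0$, so by Schwarz's lemma it is bounded by
$(k+1)M(|\eps|/\delta)^k$. That settles the case $n^{-2}<\delta$. If
$n^{-2}\ge\delta$, then each of the $k+1$ terms on the left hand side has
modulus at most $M(\delta n^2)^{-k}$.
\end{proof}

\section{Asymptotic expansion for mean values}\label{mean}

We treat exponentials first, and then general test functions. The distributions
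$\alpha_j$ are those defined by \eqref{i2}, \eqref{i3} and \eqref{Q}.

\begin{proposition}\label{meanexp}
The estimate \eqref{i5} holds for all $s$ in $\ri\R$ and $n,k$ in $\N$.
\end{proposition}

\begin{proof}
The case $s=0$ is trivial. For $s\ne0$ put $\tau=1+|s|$, and for
$|\eps|<\tau^{-3}$ put
\[
F(\eps)=\frac1{2\pi}\int_{-\pi}^\pi\e^{2s\cos\theta}\,
\frac{Q(\eps,s\e^{-\ri\theta})}{s\e^{-\ri\theta}}\rd\theta.
\]
Since $e_s^{(r)}=s^re_s$, it follows from \eqref{Q} and \eqref{i3} that for
$j\ge1$ the coefficient of $\eps^j$ is $\sum_rc_{j,r}E_r(e_s)=\alpha_j(e_s)$.
By partial integration the constant term is
\[
F(0)=\frac1{2\pi s}\int_{-\pi}^\pi\e^{2s\cos\theta}\cos\theta\rd\theta
=\frac1\pi\int_{-\pi}^\pi\e^{2s\cos\theta}\sin^2\theta\rd\theta=\alpha_0(e_s).
\]
As $|\e^{2s\cos\theta}|=1$, we have $|F(0)|\le1$, and Lemma~\ref{Qbound} gives
$|F(\eps)-F(0)|\le1$.

Now let $V_n=\E\{\tr_n[\e^{sX_n}]\}$. Then $|V_n|\le1$ for all $n$. If
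$n^{-2}<\tau^{-3}$, then $|s|<n$, and Proposition~\ref{contour}(i) with $R=1$,
together with \eqref{factor}, says that $V_n=F(n^{-2})$. So Lemma~\ref{schwarz}
applies with $M=2$ and $\delta=\tau^{-3}$.
\end{proof}

\begin{theorem}\label{main}
For every $g$ in $C_p^\infty(\R)$ and $k$ in $\N$,
\[
\E\{\tr_n[g(X_n)]\}=\frac1{2\pi}\int_{-2}^2g(x)\sqrt{4-x^2}\rd x
+\sum_{j=1}^{k-1}\frac1{n^{2j}}\sum_{r=2j}^{3j-1}c_{j,r}E_r(g)+O(n^{-2k}).
\]
\end{theorem}

\begin{proof}
If $g$ has compact support, then $g=\int_\R\hat g(\xi)e_{\ri\xi}\rd\xi$ with
$\hat g$ rapidly decreasing. By Fubini's theorem the mean value and the
$\alpha_j$ may be taken under this integral. So by \eqref{i5} the remainder is
at most
\[
\frac{2(k+1)}{n^{2k}}\int_\R(1+|\xi|)^{3k}|\hat g(\xi)|\rd\xi.
\]

For general $g$ we need a tail estimate. As in the strong convergence arguments
which go back to \cite{ht05}, it comes from the expansion itself. Choose a
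smooth $\chi\colon\R\to[0,1]$ which is supported in $[-3,3]$ and equals $1$
near $[-2,2]$. Then $\alpha_0(\chi)=1$ and $\alpha_j(\chi)=0$ for $j\ge1$, so by
the case just proved,
\[
P(\|X_n\|>3)\le n\big(1-\E\{\tr_n[\chi(X_n)]\}\big)=O(n^{-N})
\quad\text{for every }N.
\]
Put $g_0(x)=g(x)\chi(x/2)$. The variable $Y_n=\Tr_n[(g-g_0)(X_n)]$ vanishes
unless $\|X_n\|>3$. In terms of the entries $x_{ij}$ of $X_n$ we have
$|Y_n|\le Cn(1+\sum|x_{ij}|)^m$ for some constants $C$ and $m$, so
$\E\{|Y_n|^4\}$ grows at most polynomially in $n$. The Cauchy--Schwarz
inequality then gives
\begin{equation}\label{tail}
\E\big\{\big|\Tr_n[(g-g_0)(X_n)]\big|^2\big\}=O(n^{-N})
\quad\text{for every }N.
\end{equation}
Since $\alpha_j(g)=\alpha_j(g_0)$ for all $j$, the theorem follows.
\end{proof}

\section{The Cauchy transform and the operator $T$}\label{cauchy}

Here we translate Theorem~\ref{main} into the notation of \cite{ht}. For
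$\lambda$ in $\C\setminus\R$ put $g_\lambda(x)=(\lambda-x)^{-1}$ and
$(\lambda^2-4)^{1/2}=\lambda\sqrt{1-4/\lambda^2}$, with the principal square
root. The following corollary is \cite[Proposition~4.5]{ht}. It also confirms
that our constants $c_{j,r}$ are those of \cite[Corollary~4.6]{ht}.

\begin{corollary}
Put $C_{j,r}=\frac{(2r)!}{r!}c_{j,r}$ for $2j\le r\le3j-1$, and $C_{j,r}=0$
otherwise. For $j\ge1$ the coefficient of $n^{-2j}$ in the expansion of
$\E\{\tr_n[(\lambda-X_n)^{-1}]\}$ is
$\sum_rC_{j,r}(\lambda^2-4)^{-r-1/2}$. Moreover $C_{1,2}=1$, and
\[
C_{j+1,r}=\frac{(2r-3)(2r-1)}{r+1}\big((r-1)C_{j,r-2}+(4r-10)C_{j,r-3}\big).
\]
\end{corollary}

\begin{proof}
For $|\lambda|>3$ and $|y|<2$, expansion in powers of $1/\lambda$ gives
\[
\frac1{2\pi}\int_{-\pi}^\pi g_\lambda(\e^{\ri\theta}+y\e^{-\ri\theta})\rd\theta
=\sum_{m=0}^\infty\binom{2m}m\frac{y^m}{\lambda^{2m+1}}
=\frac1{\lambda\sqrt{1-4y/\lambda^2}}.
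\]
Differentiating $r$ times at $y=1$, we get
$E_r(g_\lambda)=\frac{(2r)!}{r!}(\lambda^2-4)^{-r-1/2}$, and this extends
analytically to all $\lambda$ in $\C\setminus\R$. Next, logarithmic
differentiation of \eqref{Q} gives $4\,\partial_uQ=\eps u^2(\partial_uQ+Q)$.
Hence $c_{1,2}=\frac1{12}$ and $4(r+1)c_{j+1,r}=(r-1)c_{j,r-2}+c_{j,r-3}$, which
is the stated recursion.
\end{proof}

For completeness we also verify the statements that involve $T$
\cite[Theorem~3.5 and Corollary~3.6]{ht}. The construction of $T$ below is a
shortened version of the one in \cite{ht}, and \eqref{weak} is the weak form of
the equation in \cite{gt}. Write $Lf=(x^2-4)f'+3xf$.

\begin{proposition}
For $g$ in $C_b^\infty(\R)$ there is a unique $f$ in $C_b^\infty(\R)$ with
$Lf=g-\alpha_0(g)$. Put $Tg=f'''$. Then $\alpha_j(g)=\alpha_0(T^jg)$ for all
$j$, and the remainder in Theorem~\ref{main} equals
$n^{-2k}\E\{\tr_n[(T^kg)(X_n)]\}$.
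\end{proposition}

\begin{proof}
To find $f$ we may assume that $\alpha_0(g)=0$. For $x\ne\pm2$ the equation
reads $(|x^2-4|^{3/2}f)'=\sgn(x^2-4)|x^2-4|^{1/2}g$, so the only candidate is
\[
f(x)=|x^2-4|^{-3/2}\int_2^x\sgn(y^2-4)|y^2-4|^{1/2}g(y)\rd y.
\]
For $x>-2$ this equals
$(x+2)^{-3/2}\int_0^1\sqrt{v(4+v(x-2))}\,g(2+v(x-2))\rd v$, which is smooth
across $x=2$. Since $\alpha_0(g)=0$, the lower limit $2$ may be replaced by
$-2$, and smoothness across $-2$ follows in the same way. The formula shows
that $f$ is bounded. So are its derivatives, by induction from
$f'=(g-3xf)/(x^2-4)$ on $|x|\ge3$.

Substituting $z=a\zeta$ in Proposition~\ref{contour}(i), we see that
$\varphi(s)=\E\{\tr_n[\e^{sX_n}]\}$ equals $\psi(\frac{s^2}{2n})$, where
$\psi(y)=\frac1{4\pi\ri n}\oint_{|\zeta|=2}\e^{y\zeta}
(\frac{\zeta+1}{\zeta-1})^n\rd\zeta$. The $\zeta$-derivative of
$(\zeta^2-1)\e^{y\zeta}(\frac{\zeta+1}{\zeta-1})^n$ has integral zero, whence
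$y\psi''+2\psi'=(y+2n)\psi$, that is,
$s\varphi''+3\varphi'-4s\varphi=n^{-2}s^3\varphi$. This is the case $f=e_s$ of
\begin{equation}\label{weak}
\E\{\tr_n[(Lf)(X_n)]\}=n^{-2}\E\{\tr_n[f'''(X_n)]\}.
\end{equation}
Fourier inversion gives \eqref{weak} for smooth $f$ of compact support.
Dominated convergence, applied to $f(x)\chi(x/m)$ as $m\to\infty$, gives it on
$C_b^\infty(\R)$. Thus
\[
\E\{\tr_n[g(X_n)]\}=\alpha_0(g)+n^{-2}\E\{\tr_n[(Tg)(X_n)]\}.
\]
Iterating this and comparing coefficients with Theorem~\ref{main} proves both
claims.
\end{proof}

\section{Asymptotic expansion for covariances}\label{cov}

We now repeat the argument of Section~\ref{mean} with the double integral from
Proposition~\ref{contour}(ii). The one new point is the choice of $R$. The two
circles must be kept apart, but close enough for $\e^{s(z+1/z)}$ to stay
bounded.

\begin{proposition}\label{covexp}
There are continuous functions $B_j$ on $(\ri\R)^2$ such that, with
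$\tau=1+|s|+|t|$, we have $|B_j(s,t)|\le80\tau^{4j+4}$ and
\[
\Big|\Cov\{\Tr_n[\e^{sX_n}],\Tr_n[\e^{tX_n}]\}
-\sum_{j=0}^{k-1}\frac{B_j(s,t)}{n^{2j}}\Big|
\le80(k+1)\frac{\tau^{4k+4}}{n^{2k}},\qquad(n,k\in\N).
\]
\end{proposition}

\begin{proof}
Put $R=1+1/\tau$, and let $B_j(s,t)$ be the Taylor coefficients of
\[
F(\eps)=\frac1{(2\pi\ri)^2}\oint_{|z|=R}\oint_{|w|=1}
\frac{\e^{s(z+1/z)+t(w+1/w)}\,Q(\eps,s/z)\,Q(\eps,t/w)}
{(z-w)^2-\eps(s+t)^2/4}\rd w\rd z,
\]
where $|\eps|<\tau^{-4}$. On the contours $w+1/w$ is real and
$|{\rm Im}(z+1/z)|\le R-1/R\le2/\tau$, so the exponential has modulus at most
$\e^2$. Each factor $Q$ has modulus at most $2$ by Lemma~\ref{Qbound}, and the
denominator has modulus at least $\frac34\tau^{-2}$. Thus $F$ is holomorphic,
and $|F|\le\frac{16}3\e^2R\tau^2\le80\tau^2$. The $B_j$ are continuous, since
$R$ and the integrand depend continuously on $(s,t)$.

Let $V_n$ be the covariance in the statement. If $n^{-2}<\tau^{-4}$, then
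$|a|+|b|<\frac1{2\tau}$, and $V_n=F(n^{-2})$ by Proposition~\ref{contour}(ii)
and \eqref{factor}. Otherwise $|V_n|\le n^2\le\tau^4$, because both traces have
modulus at most $n$. So Lemma~\ref{schwarz} applies with $M=80\tau^4$ and
$\delta=\tau^{-4}$.
\end{proof}

\begin{theorem}\label{maincov}
For $f,g$ in $C_p^\infty(\R)$ there are complex numbers $\beta_j(f,g)$,
$j\ge0$, such that for every $k$ in $\N$,
\[
\Cov\{\Tr_n[f(X_n)],\Tr_n[g(X_n)]\}
=\sum_{j=0}^{k-1}\frac{\beta_j(f,g)}{n^{2j}}+O(n^{-2k}).
\]
\end{theorem}

\begin{proof}
Define $f_0$ and $g_0$ as in the proof of Theorem~\ref{main}. The traces of
$f_0(X_n)$ and $g_0(X_n)$ are bounded by a constant times $n$. By \eqref{tail}
and the Cauchy--Schwarz inequality, replacing $f,g$ by $f_0,g_0$ therefore
changes the covariance by $O(n^{-N})$ for every $N$. Integrating
Proposition~\ref{covexp} against the rapidly decreasing function
$\hat f_0(\xi)\hat g_0(\eta)$ now gives the expansion, with
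\[
\beta_j(f,g)=\int_{\R^2}\hat f_0(\xi)\hat g_0(\eta)B_j(\ri\xi,\ri\eta)
\rd\xi\rd\eta.\qedhere
\]
\end{proof}

\begin{remark}
The known formulas for the leading term can be read off as follows. Let
$\kappa_l(g)=\kappa_{-l}(g)$ be the $l$'th Fourier coefficient of
$\theta\mapsto g(2\cos\theta)$. From $(z-w)^{-2}=\sum_{l\ge1}lw^{l-1}z^{-l-1}$
we get $B_0(s,t)=\sum_{l\ge1}l\kappa_l(e_s)\kappa_l(e_t)$. By Parseval's
identity the moduli of these terms add up to at most $2|s|$. We may therefore
integrate term by term, and we obtain the formula of Johansson \cite{jo}:
\[
\beta_0(f,g)=\sum_{l=1}^\infty l\,\kappa_l(f)\kappa_l(g).
\]
Put $x=2\cos\theta$ and $y=2\cos\omega$. Since
$|\e^{\ri lh}-1|^2/|\e^{\ri h}-1|^2$ has mean value $|l|$ over a period,
Parseval's identity also gives
\[
\beta_0(f,g)=\frac1{8\pi^2}\int_{[-\pi,\pi]^2}
\frac{(f(x)-f(y))(g(x)-g(y))}{|\e^{\ri\theta}-\e^{\ri\omega}|^2}
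\rd\theta\rd\omega.
\]
Finally, $|\e^{\ri\theta}-\e^{\ri\omega}|^{-2}
+|\e^{\ri\theta}-\e^{-\ri\omega}|^{-2}=(4-xy)/(x-y)^2$, which leads to the form
used in \cite{ht}:
\[
\beta_0(f,g)=\frac1{4\pi^2}\int_{[-2,2]^2}
\frac{f(x)-f(y)}{x-y}\,\frac{g(x)-g(y)}{x-y}\,
\frac{4-xy}{\sqrt{4-x^2}\sqrt{4-y^2}}\rd x\rd y.
\]
\end{remark}

\end{document}
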